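# Global uniqueness and well-posedness in the Fully Constrained Formulation of Einstein equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fully Constrained Formulation (FCF) couples a hyperbolic system for the conformal metric to elliptic equations for the constraints and the gauge. Its existing versions are supported by local-uniqueness arguments and by a hyperbolicity analysis with the elliptic variables held fixed. We modify the decomposition of the extrinsic curvature, keeping the gauge, the number of equations and the post-Newtonian hierarchy. We prove that the new elliptic sector has exactly one solution if and only if the conformal metric is Yamabe positive and the Dirac gauge determines the shift. The second condition holds whenever the eigenvalues of the conformal metric at each point are within a factor 37 of each other. The matter fields and the extrinsic curvature may be arbitrarily large. We then prove that the complete system is equivalent to Einstein equations, and that it is locally well posed in vacuum or with prescribed sources. The Dirac gauge and the determinant condition are preserved exactly, and can be imposed together through one scalar equation with at most one solution.

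## I. INTRODUCTION

Numerical models of compact objects usually rely on the 3+1 decomposition of Einstein equations [1]. Free evolution schemes solve the constraints once, whereas constrained schemes solve them on every slice. The Fully Constrained Formulation (FCF) of Bonazzola *et al.* [2] is of the second kind and uses maximal slicing and the generalized Dirac gauge. Such a scheme is reliable only if its elliptic equations select one metric, and elliptic systems of this type can have several solutions [3, 4].

Cordero-Carrión *et al.* [4] addressed this difficulty with a hierarchical system whose scalar equations have the signs required for local uniqueness. They treated the conformally flat approximation (the xCFC scheme) and outlined the extension to the FCF. Santos-Pérez, Cordero-Carrión and Cerdá-Durán [5] developed that extension, adding two vectors, $V^i$ and $\dot X^i$, which display a post-Newtonian hierarchy. These works, and the recent application [6], assert only local uniqueness. Beyond conformal flatness even this is delicate, because the conformal scalar curvature has no sign and the vector operators have variable coefficients.

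Less is known about the evolution. Reference [7] proved strong hyperbolicity with the lapse, shift and conformal factor held fixed and $\partial_t$ timelike. It left open the well-posedness of the coupled system and a rigorous proof that the gauge propagates. The closest result we know is that of Andersson and Moncrief [8], for a free evolution scheme with elliptic gauge conditions on compact slices.

In this work we replace the flat conformal Killing operator of [5] by that of the conformal metric, while the remaining tensor stays transverse with respect to the flat metric. For the resulting system we prove:

1. necessary and sufficient conditions for existence and global uniqueness in the whole elliptic sector (Theorem 1 and Proposition 1);
2. the post-Newtonian orders of [5], now as estimates in norm (Proposition 2);
3. equivalence with Einstein equations (Theorem 2);
4. local well-posedness, including propagation of the gauge (Theorem 3);
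5. a one-to-one parametrization of the data by two flat transverse-traceless (TT) tensors (Theorem 4).

Several tools are borrowed. The curved operator is York's [9]; its use in the FCF was mentioned in [4] and set aside for numerical reasons. The vectors $V^i$ and $\dot X^i$ come from [5]. Our treatment of the Hamiltonian constraint is the classical conformal method [10–12], which already settles the conformally flat case. The iteration in Theorem 3 follows [8, 13].

Section II recalls the FCF and Section III presents the reformulation. Sections IV and V treat the elliptic sector and the evolution. Section VI concerns the gauge conditions on the data, and Section VII contains our conclusions. We set $G=c=1$, except when counting powers of $1/c$. Latin indices run from 1 to 3.

## II. FULLY CONSTRAINED FORMALISM

The slices are $\mathbb R^3$, with Cartesian coordinates for the flat metric. Let $N$ be the lapse, $\beta^i$ the shift, $\gamma_{ij}$ the spatial metric and $K_{ij}$ the extrinsic curvature, with the conventions of [1]. We set

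$$\gamma_{ij}=\psi^4\tilde\gamma_{ij},\quad K^{ij}=\psi^{-10}\hat A^{ij},\quad \tilde\gamma^{ij}=\delta^{ij}+h^{ij},\quad Q=N\psi^2,\quad \sigma=N\psi^{-6}.$$

The trace $\operatorname{tr}$, the trace-free part TF, the product $\langle\cdot,\cdot\rangle$, the connection $\tilde D$ and the Christoffel symbols $\tilde\Gamma$ refer to $\tilde\gamma$. The divergence is the flat one, $(\operatorname{div}t)^i=\partial_jt^{ij}$. We write $Y\cdot\partial=Y^k\partial_k$ and $\tilde\Delta=\tilde\gamma^{kl}\partial_k\partial_l$. The determinant condition, the Dirac gauge and maximal slicing are

$$d:=\ln\det(\tilde\gamma^{ij})=0,\qquad C:=\operatorname{div}h=0,\qquad \operatorname{tr}\hat A=0. \tag{1}$$

The energy density, momentum density and stress are rescaled as $E^*=\psi^6E$, $S_i^*=\psi^6S_i$ and $S^{*ij}=\psi^{10}S^{ij}$. We denote these three fields by $\mu$ and put $S^*=\tilde\gamma_{ij}S^{*ij}$. We assume

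$$E^*\ge0,\qquad E^*+S^*\ge0. \tag{2}$$

For a symmetric tensor $t$ and a vector $Y$, define

$$(L[t]Y)^{ij}=t^{ik}\partial_kY^j+t^{jk}\partial_kY^i-\tfrac23t^{ij}\operatorname{div}Y-Y\cdot\partial t^{ij}.$$

When $d=0$, $\tilde L:=L[\tilde\gamma]$ is the conformal Killing operator of $\tilde\gamma$. Direct computation, without using (1), gives

$$\operatorname{tr}\tilde LY=-Y\cdot\partial d,\qquad \operatorname{div}\tilde LY=\mathcal PY+J(C,Y), \tag{3}$$

where

$$(\mathcal PY)^i=\tilde\Delta Y^i+\tfrac13\tilde\gamma^{ij}\partial_j\operatorname{div}Y,\qquad J(C,Y)=C\cdot\partial Y-\tfrac23C\operatorname{div}Y-Y\cdot\partial C .$$

Under (1), $\tilde\Delta=\partial_k\tilde\gamma^{kl}\partial_l$ is the Laplacian of $\tilde\gamma$ and the coordinates are harmonic for it. Bochner's formula for the coordinate functions, together with $\tilde\Delta d=0$, gives

$$\begin{aligned}
\tilde R^{ij}&=\tfrac12\tilde\Delta h^{ij}-\tilde\gamma^{km}\tilde\gamma^{ln}\tilde\Gamma^i_{kl}\tilde\Gamma^j_{mn},\\
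\tilde R&=-\tfrac12\tilde\gamma^{kl}\partial_k\tilde\gamma_{ij}\partial_lh^{ij}-\tilde\gamma_{ij}\tilde\gamma^{km}\tilde\gamma^{ln}\tilde\Gamma^i_{kl}\tilde\Gamma^j_{mn}.
\end{aligned}\tag{4}$$

When (1) is not assumed, we take (4) as the definition of these symbols.

In this gauge, Einstein equations [1, 2] consist of the constraints and the lapse equation,

$$\partial_j\hat A^{ij}+\tilde\Gamma^i_{jk}\hat A^{jk}=8\pi\tilde\gamma^{ij}S_j^*, \tag{5}$$

$$\tilde\Delta\psi=\tfrac18\tilde R\psi-\tfrac18|\hat A|^2\psi^{-7}-2\pi E^*\psi^{-1}, \tag{6}$$

$$\psi^2\tilde\Delta N+2\psi\tilde D^k\psi\,\partial_kN=N\big[\psi^{-6}|\hat A|^2+4\pi(E^*+S^*)\big], \tag{7}$$

and of the evolution equations

$$\partial_t\psi=\beta\cdot\partial\psi+\tfrac16\psi\operatorname{div}\beta,\qquad \partial_th=2\sigma\hat A-\tilde L\beta,\qquad \partial_t\hat A=W. \tag{8}$$

Here

$$\begin{aligned}
W^{ij}={}&-(L[\hat A]\beta)^{ij}+\hat A^{ij}\operatorname{div}\beta+2\sigma\tilde\gamma_{kl}\hat A^{ik}\hat A^{jl}+Q\big(\tilde R^{ij}-\tfrac13\tilde R\tilde\gamma^{ij}\big)\\
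&+\big[-\tilde D^i\tilde D^jQ+8\psi^{-1}\tilde D^{(i}\psi\,\tilde D^{j)}Q-8N\tilde D^i\psi\,\tilde D^j\psi-8\pi NS^{*ij}\big]^{\rm TF},
\end{aligned}$$

which is Eq. (39) of [2] in the present variables. Given (6), Eq. (7) says that the 3+1 evolution equations yield $\partial_tK=0$.

Finally, with $D$ the connection of $\gamma$, conservation of energy and momentum reads

$$\begin{aligned}
\partial_tE^*&=\partial_k(\beta^kE^*)+\psi^6\big(NK_{ij}S^{ij}-ND_iS^i-2S^i\partial_iN\big),\\
\partial_tS_i^*&=\partial_k(\beta^kS_i^*)+S_k^*\partial_i\beta^k-\psi^6\big[D_j(NS^j{}_i)+E\,\partial_iN\big].
\end{aligned}\tag{9}$$

## III. REFORMULATION OF THE EQUATIONS

References [4, 5] write $\hat A=L[\delta]X+\hat A_{TT}$. If $h\ne0$, the first term is in general not traceless with respect to $\tilde\gamma$. Maximal slicing is then an extra relation between $X$ and $\hat A_{TT}$, and the equation for $X$ has no evident energy identity. We use instead

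$$\hat A=\tilde LX+B,\qquad \operatorname{div}B=0,\qquad \operatorname{tr}B=0. \tag{10}$$

By (3), $\hat A$ is now traceless for every $X$. The evolved variables are $U=(h,B)$.

The momentum constraint becomes

$$(\mathcal PX)^i+\tilde\Gamma^i_{jk}(\tilde LX)^{jk}=8\pi\tilde\gamma^{ij}S_j^*-\tilde\Gamma^i_{jk}B^{jk}. \tag{11}$$

Its left side is $\tilde D_j(\tilde LX)^{ij}$, but it contains no second derivatives of $h$. The conformal factor is obtained next from (6). Adding $2N\psi$ times (6) to (7) gives the equivalent lapse equation

$$\tilde\Delta Q=2\psi^{-1}\tilde D^k\psi\,\partial_kQ+Q\Big[-2\psi^{-2}\tilde D^k\psi\,\partial_k\psi+\tfrac34\psi^{-8}|\hat A|^2+\tfrac14\tilde R+4\pi\psi^{-2}S^*\Big]. \tag{12}$$

As in [5], we write $\beta=2\sigma X-V$. We have $\tilde L(\sigma X)=\sigma\tilde LX+\Sigma$, where $\Sigma^{ij}=[2X^{(i}\tilde D^{j)}\sigma]^{\rm TF}$. Define

$$u=2\sigma\hat A-\tilde L\beta=2\sigma B+\tilde LV-2\Sigma,\qquad F=W-L[u]X .$$

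Differentiating (10) in time and using (8) gives the hyperbolic sector,

$$\partial_th=u,\qquad \partial_tB=F-\tilde L\dot X. \tag{13}$$

Requiring both right sides to be divergence free closes the elliptic sector:

$$(\mathcal PV)^i=2\partial_j\Sigma^{ij}-2B^{ij}\partial_j\sigma, \tag{14}$$

$$\mathcal P\dot X=\operatorname{div}F. \tag{15}$$

From now on $\dot X$ is an independent unknown defined by (15). Neither $\dot X=\partial_tX$ nor the first equation in (8) is imposed; both will be proved in Theorem 2. Table I gives the order of resolution. For $h=B=0$, its first four rows are equivalent to the xCFC scheme.

| Variable | Equation | Post-Newtonian order |
|---|---|---|
| $X$ | (11) | $O(c^{-3})$ |
| $\psi$ | (6) | $1+O(c^{-2})$ |
| $Q=N\psi^2$ | (12) | $1+O(c^{-4})$ |
| $V$ | (14) | $O(c^{-5})$ |
| $\dot X$ | (15) | $O(c^{-4})$ |

*Table I. The elliptic sector. The orders correspond to $h=O(c^{-4})$ and $B=O(c^{-5})$.*

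Two properties of the sources will be needed. The first concerns their highest derivatives. Second derivatives of $h$ and first derivatives of $B$ enter $F$ only through $\beta\cdot\partial\hat A+\frac12Q\tilde\Delta h+X\cdot\partial u$. Inserting $\hat A=B-X\cdot\partial h+\cdots$ and $u=2\sigma B-V\cdot\partial h+\cdots$, we find

$$u=-V\cdot\partial h+2\sigma B+u_0,\qquad F=b\cdot\partial B+q^{kl}\partial_k\partial_lh+F_0, \tag{16}$$

$$b=\beta+2\sigma X,\qquad q^{kl}=\tfrac12Q\tilde\gamma^{kl}-2\sigma X^kX^l .$$

The remainder $u_0$ is linear in $\partial V$ and $\partial\sigma$. The remainder $F_0$ is a polynomial, without constant term, in $\partial h$, $B$, $S^{*ij}$ and the first and second derivatives of $(X,\psi,Q,V)$. In both, the coefficients are smooth functions of $(h,X,\psi,Q,V)$. If $\operatorname{div}h=\operatorname{div}B=0$, then

$$\partial_jF^{ij}=\partial_jb^k\,\partial_kB^{ij}+\partial_jq^{kl}\,\partial_k\partial_lh^{ij}+\partial_jF_0^{ij}. \tag{17}$$

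The second property concerns the trace. Varying $\tilde\gamma^{ij}$ in the first identity of (3) along a traceless $t$ gives $\operatorname{tr}L[t]Y=\langle t,\tilde LY\rangle$. Under (1) and (10), both $\hat A$ and $u$ are traceless. Hence $\operatorname{tr}W=\langle u,\hat A\rangle$ and

$$\operatorname{tr}F=\langle u,B\rangle. \tag{18}$$

## IV. EXISTENCE AND UNIQUENESS IN THE ELLIPTIC SECTOR

### A. Function spaces

Let $H^r$ be the Sobolev spaces on $\mathbb R^3$; all orders are integers. Define

$$\mathcal E^r=\{w\in L^6:\partial w\in H^{r-1}\},\qquad \mathcal M^r=H^r\cap L^{6/5},\qquad \mathcal S^r=H^r\cap(\mathcal E^1)'.$$

The norm of $\mathcal E^r$ is $\|\partial w\|_{H^{r-1}}$, so $1/|x|$ tails are allowed. We have $\mathcal M^r\subset\mathcal S^r$ and $\partial H^{r+1}\subset\mathcal S^r$. For $k\ge2$ and $0\le r\le k$, the Sobolev and Hölder inequalities give the following rules:

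- Elements of $\mathcal E^k$ are $C^{k-2}$ and vanish at infinity.
- Multiplication by an element of $\mathcal E^k$ is bounded on $H^r$, $\mathcal M^r$, $\mathcal S^r$ and, if $r\geq1$, on $\mathcal E^r$.
- $H^k\cdot H^r\subset\mathcal M^r$.
- Composition with a smooth function is a smooth map from $\mathcal E^k$ to $\mathbb R+\mathcal E^k$, where it is defined.

The variables $U$ belong to $\mathcal X^s=\mathcal E^s\times H^{s-1}$, with norm $\|\cdot\|_s$. We denote by $\mathcal G^s$ the set of $U\in\mathcal X^s$ such that

$$\tilde\gamma>0,\qquad d=0,\qquad \operatorname{div}h=\operatorname{div}B=0,\qquad \operatorname{tr}B=0.$$

The next lemma adapts a standard argument [14].

**Lemma 1.** *Let $s\ge3$, $h\in\mathcal E^s$ and $\tilde\gamma>0$. Let $A=A_0+\ell^k\partial_k+m$, where $A_0$ is $\tilde\Delta$ or $\mathcal P$, $\ell^k\in H^{s-1}$ and $m\in\mathcal M^{s-1}$. For $1\le r\le s$, the map $A:\mathcal E^{r+1}\to\mathcal S^{r-1}$ is Fredholm of index zero, and its kernel does not depend on $r$.*

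*Proof.* For $h=0$, the Fourier transform shows that $A_0$ is an isomorphism. In general $A_0$ is elliptic, since the symbol of $-\mathcal P$ has eigenvalues $(1,1,\frac43)\,\tilde\gamma^{kl}\xi_k\xi_l$.

Split $w$ with a cutoff at a large radius $R$. On the support of the outer part, $h$ agrees with a field of small $\mathcal E^s$ norm, so the flat estimate applies. Interior elliptic estimates apply to the inner part. Thus

$$\|w\|_{\mathcal E^{r+1}}\lesssim\|A_0w\|_{\mathcal S^{r-1}}+\|w\|_{H^r(|x|<2R)} .$$

The last term is compact, so $A_0$ is semi-Fredholm. The same holds along the path $\delta+\lambda h$, $0\le\lambda\le1$, so the index is zero. The lower-order terms are compact, by Rellich's theorem and approximation of $\ell^k$ and $m$ by test functions.

As $r$ increases, the kernel can only shrink. The dimension of the cokernel can only grow, because the inclusions of the target spaces are dense. Since the index is always zero, the kernel is constant. ∎

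### B. Global uniqueness

We call $U\in\mathcal G^s$ *admissible* if its conformal metric satisfies two conditions:

- **(Y)** $\int(8\tilde\gamma^{ij}\partial_iw\,\partial_jw+\tilde Rw^2)\,d^3x>0$ for every nonzero $w\in\mathcal E^1$.
- **(D)** $\mathcal P$ has trivial kernel in $\mathcal E^2$.

**Theorem 1.** *Let $s\ge3$ and $U\in\mathcal G^s$, and let $\mu\in\mathcal M^{s-1}$ satisfy (2). The system of Table I has exactly one solution with*

$$\psi>0,\qquad X,\ \psi-1,\ Q-1,\ V\in\mathcal E^{s+1},\qquad \dot X\in\mathcal E^s$$

*if and only if $U$ is admissible. This solution has $N>0$. If (Y) fails, there is no solution.*

*Proof.* Suppose that $U$ is admissible. We solve the equations in order.

*The vector $X$.* Lemma 1 applies to (11). If $\tilde D_j(\tilde LY)^{ij}=0$ with $Y\in\mathcal E^2$, integration against $\tilde\gamma_{ik}Y^k$ gives $\int|\tilde LY|^2=0$. Then $\mathcal PY=0$ by (3), and $Y=0$ by (D). Hence $X$ exists and is unique, and $\hat A\in H^{s-1}$.

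*The conformal factor.* Put $\mathcal L=-\tilde\Delta+\tilde R/8$, noting that $\tilde R\in\mathcal M^{s-1}$ by (4). Equation (6) is the case $\lambda=1$ of

$$\mathcal L\psi=\lambda g(\psi),\qquad g(\psi)=\tfrac18|\hat A|^2\psi^{-7}+2\pi E^*\psi^{-1}. \tag{19}$$

By (Y) and Lemma 1, $\mathcal L+m$ is an isomorphism for every nonnegative $m\in\mathcal M^{s-1}$. Since $g$ is nonincreasing, the difference of two positive solutions lies in the kernel of such an operator. This proves uniqueness.

For $\lambda=0$, take $\psi_0=1-\mathcal L^{-1}(\tilde R/8)$. Testing its equation with the compactly supported function $\min(\psi_0,0)$ and using (Y) gives $\psi_0\ge0$. The strong maximum principle and $\psi_0\to1$ then give $\inf\psi_0>0$.

The set of $\lambda\in[0,1]$ for which (19) has a positive solution is open, because the linearization has the form $\mathcal L+m$ with $m\ge0$. To see that it is closed, note that every positive solution satisfies $\mathcal L(\psi-\psi_0)\ge0$. Testing with $\min(\psi-\psi_0,0)$ gives $\psi\ge\psi_0$. Thus $0\le g(\psi)\le g(\psi_0)$, which bounds $\psi-1$ in $\mathcal E^2$ uniformly in $\lambda$.

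A bound in $\mathcal E^r$ bounds $g(\psi)$ in $\mathcal M^{\min(r,s-1)}$, and therefore $\psi-1$ in $\mathcal E^{\min(r+2,s+1)}$. Iterating, we obtain a uniform bound in $\mathcal E^{s+1}$. Weak limits of solutions are then solutions, still above $\psi_0$. Hence (19) is solvable at $\lambda=1$.

*The lapse.* Equation (12) is equivalent to (7), which reads

$$-\partial_i(\psi^2\tilde\gamma^{ij}\partial_jN)+mN=0,\qquad 0\le m\in\mathcal M^{s-1}.$$

This operator is injective on $\mathcal E^2$ by integration by parts, and Lemma 1 applies after division by $\psi^2$. So $N$ exists and is unique. It is positive by the argument used for $\psi_0$.

*The vectors $V$ and $\dot X$.* We have $\Sigma\in H^s$, so the source of (14) lies in $\mathcal S^{s-1}$. Condition (D) gives a unique $V\in\mathcal E^{s+1}$. Then $u_0\in H^s$ and $F_0\in H^{s-1}$. By (17), the source of (15) lies in $\mathcal S^{s-2}$, and (D) gives a unique $\dot X\in\mathcal E^s$.

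*Necessity.* If $\psi>0$ solves (6), integration by parts gives, for nonzero $w\in\mathcal E^1$,

$$\int\Big(|\tilde Dw|^2+\tfrac18\tilde Rw^2\Big)=\int\Big(\psi^2|\tilde D(w/\psi)|^2+\frac{g(\psi)}{\psi}w^2\Big)>0. \tag{20}$$

So (Y) holds. If the system has a solution and (D) fails, adding an element of $\ker\mathcal P$ to $\dot X$ gives a second solution. ∎

Neither condition is an artifact of our variables. By (20), the Yamabe condition (Y) holds on every maximal slice in these spaces with $E\ge0$. Preservation of the Dirac gauge reads $\mathcal P\beta=\operatorname{div}(2\sigma\hat A)$, so (D) says precisely that the gauge determines the shift.

**Lemma 2.** *Let $r\ge3$, let $U_0\in\mathcal G^r$ be admissible, and let $\mu_0\in\mathcal M^{r-1}$ satisfy (2). The solution of (11), (6), (12) and (14) extends to a smooth map*

$$(U,\mu)\mapsto(X,\psi-1,Q-1,V)\in\mathcal E^{r+1}$$

*that solves these equations on a neighborhood of $(U_0,\mu_0)$ in $\mathcal X^r\times\mathcal M^{r-1}$.*

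*Proof.* These equations make sense outside $\mathcal G^r$ and define a smooth map into $\mathcal S^{r-1}$. Its derivative with respect to the unknowns is triangular. The diagonal entries are the isomorphisms found above, with $\delta Q=\psi^2\delta N$ for the lapse. The implicit function theorem applies. ∎

### C. An explicit condition for the shift operator

**Proposition 1.** *Let $U\in\mathcal G^s$, $s\geq 3$. Condition (D) holds if, at every point,*

$$\kappa^2:=(\delta_{ij}\tilde\gamma^{ij})(\delta^{kl}\tilde\gamma_{kl})<81. \tag{21}$$

*In particular, it holds if the ratio of the largest to the smallest eigenvalue of $\tilde\gamma^{ij}$ is everywhere at most 37.*

*Proof.* Let $p$ be the positive square root of the matrix $\tilde\gamma^{ij}$. For $Y\in\mathcal E^2$ put $M^{ik}=\partial_jY^i\,p^{jk}$. In this proof, a colon and $|\cdot|$ denote the Euclidean product and norm of matrices. Since $\operatorname{div}h=0$,

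$$-\int\delta_{ij}Y^i(\mathcal PY)^j=\int\Big[|M|^2+\tfrac13(p:M)(p^{-1}:M)\Big].$$

The smallest eigenvalue of the quadratic form $(p:M)(p^{-1}:M)$ is

$$\tfrac12\big(p:p^{-1}-|p|\,|p^{-1}|\big)=\tfrac12(3-\kappa).$$

The integrand is therefore at least $\frac16(9-\kappa)|M|^2$. Under (21), $\mathcal PY=0$ forces $M=0$, and hence $Y=0$.

If the eigenvalues are proportional to $1\le x\le\Lambda$, then $\kappa^2=(1+x+\Lambda)(1+x^{-1}+\Lambda^{-1})$. This is convex in $x$ and equals $5+2(\Lambda+\Lambda^{-1})$ at both endpoints. That value is below 81 for $\Lambda\le37$. ∎

No bound on the derivatives of $h$ enters (21). For comparison, the rotating neutron star of [5] has $|h^{ij}|\sim10^{-3}$.

### D. Post-Newtonian orders

**Proposition 2.** *Let $\epsilon=1/c$. Consider a family of data as in Theorem 1 such that, in the corresponding norms,*

$$E^*=O(\epsilon^2),\quad S_i^*=O(\epsilon^3),\quad S^{*ij}=O(\epsilon^4),\quad h=O(\epsilon^4),\quad B=O(\epsilon^5).$$

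*For small $\epsilon$ the data are admissible, and the orders in Table I hold in the norms of Theorem 1. The differences from the xCFC solution with the same $E^*$, $S_i^*$ and $S^*$ satisfy*

$$\delta\psi,\ \delta N=O(\epsilon^6),\qquad \delta X,\ \delta\beta=O(\epsilon^7),\qquad \delta Q=O(\epsilon^8).$$

*Proof.* Apply Lemma 2 at vanishing data. The solution tends to the flat one, and the elliptic operators have uniformly bounded inverses. This gives (D), and (20) gives (Y).

The sources of (11), (6) and (12) are successively $O(\epsilon^3)$, $O(\epsilon^2)$ and $O(\epsilon^4)$, once the term containing $\partial Q$ is moved to the left. Then $\partial\sigma=O(\epsilon^2)$ and $\Sigma=O(\epsilon^5)$, so $V=O(\epsilon^5)$. Each term in (17) is $O(\epsilon^4)$, which gives the order of $\dot X$.

Now subtract the xCFC equations and absorb the terms that are a small multiple of the unknown difference. In (11), the remaining terms are $O(\epsilon^7)$. Thus $\delta\hat A=O(\epsilon^5)$ and $\delta|\hat A|^2=O(\epsilon^8)$. In (6), the largest term is $h^{kl}\partial_k\partial_l\psi=O(\epsilon^6)$, since $\tilde R=O(\epsilon^8)$. In (12), all terms are then $O(\epsilon^8)$. In (14), the largest is $B^{ij}\partial_j\sigma=O(\epsilon^7)$. The estimates for $N=Q\psi^{-2}$ and $\beta=2\sigma X-V$ follow. ∎

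This sharpens the estimate quoted in [5], where the differences in $\psi$, $N$ and $\beta$ are bounded by the order of $h$, namely $\epsilon^4$. Each term of $u=2\sigma B+\tilde LV-2\Sigma$ is $O(\epsilon^5)$, so the equation for $h$ remains balanced in the sense of [5].

## V. THE COMPLETE ELLIPTIC-HYPERBOLIC SYSTEM

In this section $s\ge4$, $I$ is a time interval, and

$$\mu\in C(I;\mathcal M^{s-1})\cap C^1(I;\mathcal M^{s-2})$$

satisfies (2). A *solution of the reformulated FCF* is a curve $U\in C(I;\mathcal X^s)\cap C^1(I;\mathcal X^{s-1})$ with admissible values that satisfies (13), the elliptic variables being given by Theorem 1. By Lemma 2 with $r=s-1$, the fields $X$, $\psi-1$, $Q-1$ and $V$ then belong to $C^1(I;\mathcal E^s)$.

### A. Equivalence with Einstein equations

**Theorem 2.** *If $U$ solves the reformulated FCF and $\mu$ satisfies (9), then $\dot X=\partial_tX$ and all Einstein equations hold.*

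*Conversely, let a solution of Einstein equations satisfy (1) and (D), with $(h,\hat A)\in C(I;\mathcal X^s)\cap C^1(I;\mathcal X^{s-1})$ and $\psi-1,N-1,\beta\in\mathcal E^{s+1}$ at each time. Then it arises from exactly one solution of the reformulated FCF.*

*Proof.* We use the following consequence of the Bianchi identity [1, 15]. Compute the time derivatives of the constraints by the chain rule, using the 3+1 evolution equations and the conservation laws. The result is linear and homogeneous in the constraints and their first spatial derivatives.

Fix a time, and regard (5) and (6) as conditions on $(h,\psi,\hat A,E^*,S_i^*)$. The slice satisfies (5)–(7). Hence the right sides of (8) and (9) form a variation that solves the linearized constraints.

The actual time derivative of these fields is a second such variation, because the constraints hold at all times. The two variations have the same components along $h$, $E^*$ and $S_i^*$. By (10) and (13), their other components differ by

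$$\zeta=\partial_t\psi-\beta\cdot\partial\psi-\tfrac16\psi\operatorname{div}\beta,\qquad \partial_t\hat A-W=\tilde LY,\qquad Y=\partial_tX-\dot X .$$

Both $\zeta$ and $Y$ belong to $\mathcal E^s$.

Subtracting the two linearized momentum constraints gives $\tilde D_j(\tilde LY)^{ij}=0$. As in Theorem 1, this implies $Y=0$. Subtracting the linearized Hamiltonian constraints then gives $(\mathcal L-g'(\psi))\zeta=0$. Since $g'\le0$, we get $\zeta=0$. All of (5)–(8) therefore hold.

For the converse, (3) and (10) force $X=\mathcal P^{-1}\operatorname{div}\hat A$ and $B=\hat A-\tilde LX$. By (5), $\operatorname{div}\hat A$ has the regularity of $\mu$. Hence $X\in C(I;\mathcal E^{s+1})\cap C^1(I;\mathcal E^s)$, and $U$ has the required regularity. Condition (Y) follows from (20). The derivation in Section III then gives (11)–(15) with $\dot X=\partial_tX$. ∎

### B. Well-posedness

**Theorem 3.** *Let $\mu(t)$ be prescribed on an interval $[0,T_0]$, with $E^*\ge0$ and $S^{*ij}$ positive semidefinite. Let $U_0\in\mathcal G^s$ be admissible. There are $T>0$ and a neighborhood of $U_0$ in $\mathcal G^s$ such that each datum in it determines a unique solution of the reformulated FCF on $[0,T]$. The solution depends continuously on the datum in $\mathcal X^s$, and in a Lipschitz way in the norm of $\mathcal X^{s-1}$, uniformly in time. If $\mu=0$, the resulting metric solves the vacuum Einstein equations.*

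The definition of a solution includes the Dirac gauge, the determinant condition and maximal slicing at all times. The vector $\partial_t$ need not be timelike.

*Proof. Step 1: extension outside $\mathcal G^s$.* Use Lemma 2, with $r=s-1$ and $r=s$, to define $X,\psi,Q,V$ for small $t$ and for $U$ in a small closed ball $\mathcal B\subset\mathcal X^s$ centered at $U_0$. We take $\mathcal B$ so small that $\mathcal P$ stays invertible and $\psi$, $Q$ and $\tilde\gamma$ stay uniformly positive. Set $Z=\operatorname{div}B$, $\theta=\operatorname{tr}B$ and

$$\rho=\operatorname{tr}F-\langle u,B\rangle-b\cdot\partial\theta-q^{kl}\partial_k\partial_ld. \tag{22}$$

By (18), $\rho=0$ on $\mathcal G^s$. By (16), the highest derivatives cancel in (22):

$$\rho=\operatorname{tr}F_0-\langle u,B\rangle-B^{ij}\,b\cdot\partial\tilde\gamma_{ij}-q^{kl}\partial_k\tilde\gamma_{ij}\partial_lh^{ij}.$$

Put $F_1^{ij}=F_0^{ij}-\frac13\rho\tilde\gamma^{ij}$, and define $\dot X$ by

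$$(\mathcal P\dot X)^i=\partial_jb^k\,\partial_kB^{ij}+\partial_jq^{kl}\,\partial_k\partial_lh^{ij}+\partial_jF_1^{ij}. \tag{23}$$

The extended system is

$$\partial_tU=\mathcal A(U)U+\mathcal F(U), \tag{24}$$

where, leaving the dependence on $t$ implicit,

$$\mathcal A(U)\binom vz=\binom{-V\cdot\partial v+2\sigma z}{b\cdot\partial z+q^{kl}\partial_k\partial_lv},\qquad \mathcal F(U)=\binom{u_0}{F_1-\tilde L\dot X}.$$

On $\mathcal G^s$ it coincides with (13) and (15).

For $r\in\{s-1,s\}$, Lemmas 1 and 2 and the product rules show that $u_0\in H^r$, $F_1\in H^{r-1}$ and $\dot X\in\mathcal E^r$ depend smoothly on $(U,\mu)\in\mathcal X^r\times\mathcal M^{r-1}$. After shrinking $\mathcal B$ and the time interval, $\mathcal F(U)\in\mathcal X^r$ and $\mathcal A(U):\mathcal X^{r+1}\to\mathcal X^r$ are uniformly bounded, and

$$\|\mathcal F(U)-\mathcal F(U')\|_r\lesssim\|U-U'\|_r,\qquad \|\mathcal A(U)-\mathcal A(U')\|_{\mathcal X^{r+1}\to\mathcal X^r}\lesssim\|U-U'\|_{s-1}. \tag{25}$$

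The last bound holds for $r=s$ because $\|U-U'\|_{s-1}$ controls the differences of $V$, $\sigma$ and $b$ in $\mathcal E^s$, and that of $q$ in $\mathcal E^{s-1}$.

*Step 2: the linear problem.* Let $U(t)$ be a curve in $\mathcal B$ that is Lipschitz in $\mathcal X^{s-1}$. Consider

$$\partial_tw=\mathcal A(U)w+f,\qquad w=(v,z),\quad f=(f_1,f_2).$$

The matrix $q^{kl}$ need not be positive. However, the substitution $y=z-X\cdot\partial v$ gives

$$\partial_tv=\beta\cdot\partial v+2\sigma y+f_1,\qquad \partial_ty=\beta\cdot\partial y+\tfrac12Q\tilde\Delta v+f_2-X\cdot\partial f_1+\cdots .$$

The omitted terms are linear in $(\partial v,y)$. Their coefficients are built from $\partial_tX$, $b\cdot\partial X$, $X\cdot\partial\beta$ and $X\cdot\partial\sigma$, and are bounded in $\mathcal E^s$.

Differentiating the first equation in space gives a symmetric hyperbolic system for $(\partial v,y)$, which preserves the condition that $\partial v$ is a gradient. Its energy, for each tensor component, is

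$$\int\Big(\tfrac12Q\tilde\gamma^{kl}\partial_kv\,\partial_lv+2\sigma y^2\Big)d^3x .$$

All coefficients are bounded in $\mathbb R+\mathcal E^s$, with $s>5/2$, and the symmetrizer is uniformly positive and Lipschitz in $(t,x)$. By the standard linear theory [13], such a system is uniquely solvable in $C([0,T];H^k)$, with the usual energy estimate, for $0\le k\le s$. Therefore, for $1\le r\le s+1$, there is a unique $w\in C([0,T];\mathcal X^r)$, and

$$\|w(t)\|_r\lesssim\|w(0)\|_r+\int_0^t\|f\|_r\,dt'. \tag{26}$$

*Step 3: existence for (24).* Let $\Lambda$ bound $\|\mathcal A(U)w+\mathcal F(U)\|_{s-1}$ for $U,w\in\mathcal B$. Let $\mathcal K$ be the set of curves $[0,T]\to\mathcal B$ that are $\Lambda$-Lipschitz in $\mathcal X^{s-1}$. It is complete in $C([0,T];\mathcal X^{s-1})$, because $\mathcal B$ is weakly compact.

Fix a datum within a distance $\eta$ of $U_0$. To $U\in\mathcal K$ associate the solution $w$ of the linear problem with this datum and $f=\mathcal F(U)$. Choose $U_*\in\mathcal X^{s+1}$ with $\|U_*-U_0\|_s\le\eta$. Applying (26) to $w-U_*$ gives

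$$\|w(t)-U_0\|_s\lesssim\eta+T(1+\|U_*\|_{s+1}).$$

Taking first $\eta$ and then $T$ small, we obtain $w\in\mathcal K$. By (25) and (26) with $r=s-1$, the map $U\mapsto w$ is a contraction for small $T$. Its fixed point solves (24) and belongs to $C([0,T];\mathcal X^s)\cap C^1([0,T];\mathcal X^{s-1})$. The same difference estimate and Gronwall's inequality give uniqueness for (24) and Lipschitz dependence in $\mathcal X^{s-1}$.

*Step 4: propagation of the gauge.* Take the divergence of (24) and use (3), (14) and (23). This gives

$$\partial_tC=2\sigma Z+J(C,V),\qquad \partial_tZ=b\cdot\partial Z+q^{kl}\partial_k\partial_lC-J(C,\dot X).$$

We also have $\partial_td=\operatorname{tr}u$ and $\partial_t\theta=\operatorname{tr}\partial_tB-\langle u,B\rangle$. By (3) and (22), these become

$$\partial_td=-V\cdot\partial d+2\sigma\theta,\qquad \partial_t\theta=b\cdot\partial\theta+q^{kl}\partial_k\partial_ld+\dot X\cdot\partial d .$$

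The only term of $J(C,V)$ containing a derivative of $C$ is $-V\cdot\partial C$. So both $w=(C,Z)$ and $w=(d,\theta)$ solve the linear problem of Step 2, with $\|f\|_1\lesssim\|w\|_1$. For data in $\mathcal G^s$ they vanish initially, and (26) with $r=1$ shows that they vanish on $[0,T]$.

Thus $U(t)\in\mathcal G^s$. Condition (D) holds on $\mathcal B$, and (Y) follows from (20). Hence $U$ solves the reformulated FCF.

By Theorem 1, any solution of the reformulated FCF has the elliptic variables of Step 1 while it stays in $\mathcal B$, so it solves (24) there. Two solutions that agree at one time therefore agree for a short time afterwards. By continuity they agree on all of $[0,T]$.

*Step 5: continuity in $\mathcal X^s$.* Let $U_n(0)\to U(0)$ in $\mathcal X^s$, and fix $\nu>0$. Approximate $U(0)$ in $\mathcal X^s$, and $\mathcal F(U)$ in $L^1([0,T];\mathcal X^s)$, to within $\nu$ by fields with values in $\mathcal X^{s+1}$. Let $w_\nu\in C([0,T];\mathcal X^{s+1})$ solve the linear problem with this datum and source, and with operator $\mathcal A(U)$. Then $\|U-w_\nu\|_s\lesssim\nu$.

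Apply (26), with operator $\mathcal A(U_n)$, to $U_n-w_\nu$. Using (25), we get

$$\begin{aligned}
\|(U_n-U)(t)\|_s\lesssim{}&\nu+\|(U_n-U)(0)\|_s+\sup\|w_\nu\|_{s+1}\,\sup\|U_n-U\|_{s-1}\\
&+\int_0^t\|U_n-U\|_s\,dt'.
\end{aligned}$$

Apply Gronwall's inequality, let $n\to\infty$ using Step 3, and then let $\nu\to0$. The statement about vacuum follows from Theorem 2. ∎

## VI. DIRAC GAUGE AND DETERMINANT CONDITION

It remains to construct data in $\mathcal G^s$. Imposing the Dirac gauge together with the determinant condition was left for future work in [5]. Bonazzola *et al.* [2] do it by splitting off the flat TT part of $h$ and iterating on the trace. We show that their splitting determines $h$ uniquely, whatever its size.

For a scalar $\chi$, let

$$(\mathcal T\chi)^{ij}=\chi\,\delta^{ij}-\partial_i\partial_j\Delta^{-1}\chi,$$

where $\partial_i\partial_j\Delta^{-1}$ is the Fourier multiplier $\xi_i\xi_j/|\xi|^2$. This tensor is divergence free and has flat trace $2\chi$. Every divergence-free symmetric tensor in $\mathcal E^s$ or $H^{s-1}$ is therefore uniquely of the form $t=t_{TT}+\mathcal T\chi$, with $t_{TT}$ flat TT. The two algebraic conditions defining $\mathcal G^s$ become

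$$\det(\delta+h_{TT}+\mathcal T\chi)=1, \tag{27}$$

$$\tilde\gamma_{ij}(\mathcal T\chi_B)^{ij}=-\tilde\gamma_{ij}B_{TT}^{ij}. \tag{28}$$

**Theorem 4.** *Let $s\ge3$. For each flat TT tensor $h_{TT}\in\mathcal E^s$, Eq. (27) has at most one solution $\chi\in\mathcal E^s$ with $\tilde\gamma>0$. The set $\Omega$ of tensors $h_{TT}$ for which it has one is open and contains zero. The map $(h,B)\mapsto(h_{TT},B_{TT})$ is a bijection, with smooth inverse, from $\mathcal G^s$ onto the product of $\Omega$ and the space of flat TT tensors in $H^{s-1}$.*

*Proof.* Let $m_{ij}$ be positive definite, with $m-\delta\in\mathcal E^s$. We claim that $\chi\mapsto m_{ij}(\mathcal T\chi)^{ij}$ is an isomorphism of $\mathcal E^s$ and of $H^{s-1}$.

Write $\partial_i\partial_j\Delta^{-1}\chi=\partial_i\partial_j\phi$, where $\phi\in C^2$ is defined up to an affine function. Then

$$m_{ij}(\mathcal T\chi)^{ij}=n^{ij}\partial_i\partial_j\phi,\qquad n=(\delta^{kl}m_{kl})\,\delta-m .$$

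The eigenvalues of $n$ are sums of two eigenvalues of $m$, so $n>0$. Also $n-2\delta\in\mathcal E^s\subset L^6$.

If $\chi$ is in the kernel, then $2\chi=-(n-2\delta)^{ij}\partial_i\partial_j\phi$. The operators $\partial_i\partial_j\Delta^{-1}$ are bounded on $L^p$ for $1<p<\infty$. Starting from $\chi\in L^6$, Hölder's inequality therefore puts $\chi$ successively in $L^3$, $L^2$, $L^{3/2}$ and $L^{6/5}$. Since $\chi$ is also bounded, we may take $\phi$ to be its Newtonian potential, which vanishes at infinity. The maximum principle gives $\phi=0$, so the map is injective.

Normalize $\phi$ so that it and its gradient have zero mean on the unit ball. The cutoff argument of Lemma 1 then bounds $\partial_i\partial_j\phi$, in either space, by $n^{ij}\partial_i\partial_j\phi$ plus a compact term. This holds along the segment from $m$ to $\delta$, at whose end the map is twice the identity. The index is thus zero, and the claim follows.

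Suppose that $\chi_0$ and $\chi_1$ solve (27), with positive matrices $a_0$ and $a_1$ inside the determinant. Then

$$0=\ln\det a_1-\ln\det a_0=m_{ij}\big(\mathcal T(\chi_1-\chi_0)\big)^{ij},\qquad m=\int_0^1\big[(1-\lambda)a_0+\lambda a_1\big]^{-1}d\lambda .$$

The claim gives $\chi_0=\chi_1$.

With $m_{ij}=\tilde\gamma_{ij}$, the claim shows that the linearization of (27) is invertible and that (28) has a unique solution $\chi_B\in H^{s-1}$. The implicit function theorem gives the openness of $\Omega$ and the smoothness of the inverse. ∎

Admissibility restricts only $h_{TT}$, and it holds near $h_{TT}=0$. For any admissible choice, $B_{TT}$ and the matter fields obeying (2) can be arbitrarily large. Equations (27) and (28), followed by Table I, then give unique initial data satisfying all constraints and gauge conditions.

## VII. CONCLUSIONS

We have reformulated the FCF by pairing the curved conformal Killing operator with a tensor that is transverse for the flat metric. The gauge, the number of equations and the post-Newtonian hierarchy are those of [5]. Local uniqueness is replaced by existence and global uniqueness for the whole elliptic sector, under necessary and sufficient conditions. The complete system is equivalent to Einstein equations and, in vacuum or with prescribed sources, is locally well posed. For this version of the FCF, this answers in vacuum the questions on well-posedness and gauge propagation left open in [7].

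Some questions remain. We do not know whether (D) can fail for metrics that violate (21). Theorems 1 and 2 allow general matter, but Theorem 3 does not cover the coupled evolution of a fluid with a free surface. Inner boundaries are not treated. As in [5], the evolution equation for the transverse tensor contains terms of order $c^{-4}$ that cancel in slowly varying solutions. Finally, our results concern the continuum equations, and the numerical performance of the scheme has not been tested.
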